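\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bw}{\boldsymbol{\omega}}
\newcommand{\res}{\operatorname{res}}

\title{\textbf{On Hypersurfaces with Two Curve Summands and Theta Divisors of Singular Curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theorem of Lie and Wirtinger recognizes a theta divisor in $\CC^g$ from $2g-2$ curves that sweep it out by translation. We prove that two curves are enough. If a non-developable hypersurface germ is the sum of a spanning curve and a submanifold of codimension two in two incompatible ways, then it lies in the theta divisor of a rank one torsion-free sheaf on a reduced curve of arithmetic genus $g$. No algebraicity, periodicity or further general position is assumed. As an application we obtain a criterion for a polynomial to define an algebraic theta divisor.
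\end{abstract}

\section{Introduction}

By Riemann's theorem, the theta divisor of a curve of genus $g$ is a Minkowski sum of $g-1$ curves. If the curve is not hyperelliptic, Serre duality gives a second such decomposition. Lie and Wirtinger \cite{W} proved a local converse: a non-developable hypersurface in $\CC^g$ with two distinct decompositions into $g-1$ curves comes from an algebraic curve, which may be singular. Modern accounts are \cite{L83,PP,ACSS}. Since the theorem needs no period lattice, it applies equally to Riemann's theta function and to its degenerations. Among these are the polynomial theta functions that Agostini, \c{C}elik and Little \cite{ACL} relate to rational solutions of the KP equation.

In this paper we ask how much of this structure is needed. Let $V=\CC^g$ and let $X\subset V$ be a germ of a smooth analytic hypersurface. It is \emph{non-developable} if its Gauss map has rank $g-1$ at a general point. For smooth germs $Z_i$ we write $X=Z_1+\dots+Z_k$ if addition $Z_1\times\dots\times Z_k\to X$ is an isomorphism. A curve $\alpha$ with $X=\alpha+A$ is a \emph{curve summand} of $X$. A curve is \emph{spanning} if it lies in no hyperplane.

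One curve summand imposes no algebraic structure, because $\alpha$ and $A$ can be chosen freely. The same is true of two summands that fit into a decomposition $X=\alpha+\beta+Z$. Our main result says that every other pair of spanning summands comes from algebraic geometry. For a connected reduced projective curve $Y$ and a torsion-free sheaf $F$ of rank one with $\chi(F)=0$, put
\[
\Theta(Y,F)=\{v\in H^1(Y,\OO_Y)\mid H^0(Y,F\otimes\exp v)\neq 0\}.
\]

\begin{theorem}\label{main}
Let $g\geq4$ and let $X=\alpha+A=\beta+B$ be a non-developable hypersurface germ in $V=\CC^g$, where $\alpha$ and $\beta$ are spanning curves. Then one of the following holds.
\begin{enumerate}
\item[(a)] The curve $\beta$ is a translate of $\alpha$.
\item[(b)] We have $X=\alpha+\beta+Z$ for a germ $Z$ of codimension three.
\item[(c)] There are a pair $(Y,F)$ as above, with $Y$ of arithmetic genus $g$, and an isomorphism $V\cong H^1(Y,\OO_Y)$, such that $\Theta(Y,F)$ is a hypersurface containing $X$. Near a general point, $\alpha$ and $-\beta$ are translates of arcs of the Abel image of $Y$. The curve $Y$ is irreducible, or it is the union of two rational normal curves in $\PP^{g-1}$.
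\end{enumerate}
\end{theorem}

For $g=3$ the germs $A$ and $B$ are curves, and this is the setting of Lie's original theorem. For $g\geq 4$, case (c) contains the theta divisors of all non-hyperelliptic integral Gorenstein curves. Non-Gorenstein curves and non-invertible sheaves also occur, for instance for KP solitons; see Section~\ref{sec:further}.

\begin{corollary}\label{cor:count}
If a non-developable hypersurface germ in $\CC^g$, $g\geq4$, has $g$ spanning curve summands, no two of which are translates, then it lies in a theta divisor as in (c).
\end{corollary}

Sums of $g-1$ arbitrary curves show that $g-1$ summands need not be abelian integrals. Our second consequence concerns algebraic theta divisors. The Gorenstein curves that have one are classified in \cite{ACL}. Here we start from the hypersurface.

\begin{corollary}\label{cor:alg}
In case (c), suppose that $X$ lies in an algebraic hypersurface. Then $Y$ is rational with only unibranch singularities, or it consists of two smooth rational curves meeting in a single point. The divisor $\Theta(Y,F)$ is algebraic, and the Zariski closure of $X$ is one of its components.
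\end{corollary}

Hypersurfaces with a curve summand were studied by Tschebotarow \cite{T}, and by Little under the name \emph{generalized translation manifolds}. Little \cite{L89} proved that a principally polarized abelian variety is a non-hyperelliptic Jacobian if its theta divisor has two such decompositions satisfying certain general position hypotheses. We quote this from his account in \cite[\S3]{L92}, where he proposes to analyze the hypersurfaces for which those hypotheses fail. Theorem~\ref{main} gives such an analysis for spanning summands, with no abelian variety present. For the theta divisor of an indecomposable principally polarized abelian variety, Schreieder \cite{Sch} proved that one algebraic curve summand already forces a Jacobian. His argument depends on the principal polarization, and as noted above the statement has no local analog.

The plan of the paper is as follows. Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:alg} we use derivations of the field $\CC$ to show that $\alpha$ and $\beta$ are abelian integrals on an algebraic curve $\Gamma\subset\PP^{g-1}$. A tangent hyperplane of $X$ meets $\Gamma$ in a finite set, and our hypothesis concerns only two of its points. In Section~\ref{sec:split} a monodromy argument gives control of all the others. In Section~\ref{sec:proof} we construct $Y$ and $F$ from a pair of projectively dual varieties, which turn out to be linear spaces. Section~\ref{sec:further} contains the proofs of the corollaries and examples.

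\section{Notation and Preliminaries}\label{sec:prelim}

We put $n=\dim V-1$. We freely replace a germ by the germ at a nearby general point. This is harmless, because analytic identities persist under continuation.

\subsection{Theta divisors and hyperplane sections}

We refer to \cite{Serre} and \cite[\S2]{ACL} for Rosenlicht differentials and Abel maps. The set $\Theta(Y,F)$ is the zero set of the determinant of cohomology, so it is a hypersurface unless it is empty or the whole space. It is not the whole space when $Y$ is irreducible. Indeed, if $h^0(F)=h^1(F)>0$, then twisting by $p-p'$, for general points $p,p'$, lowers $h^0$ by one. The same argument applies to reducible $Y$ if there is a component on which no nonzero section of any $F\otimes\exp v$, or of its Serre dual, vanishes identically.

Let $\Gamma\subset\PP V$, $n\geq2$, be a reduced algebraic curve with spanning components, and let $C$ be its normalization. The points in which a general hyperplane $\xi\in\PP V^*$ meets $\Gamma$ are called the \emph{roots} of $\xi$. We regard them as germs of functions of $\xi$. We write $U(z)$ for a local lift to $V$ of the map $C\to\PP V$. We shall use three classical facts.

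\begin{enumerate}
\item[(H1)] The monodromy group of the roots is the product of the symmetric groups of the roots on each component, and any $n$ roots are linearly independent. See \cite[III.1]{ACGH}. The reducible case follows because the components have different dual hypersurfaces. In particular, any $n$ roots are local coordinates on $\PP V^*$.
\item[(H2)] If $\omega_r$ is a germ of a holomorphic $1$-form at each root $r$, and $\sum_r\int^r\omega_r$ is constant, then the $\omega_r$ are germs of one section of $\omega_\Gamma$. This is the converse of Abel's theorem \cite{Gr}, \cite[Chapter 4]{PP}.
\item[(H3)] Two different rational normal curves in $\PP^n$ meet in a scheme of length at most $n+2$. Indeed, a scheme of length $n+3$ in linearly general position lies on a unique rational normal curve \cite{EH}.
\end{enumerate}

\subsection{Curve summands}

For a submanifold $Z\subset V$ let $N_zZ\subset V^*$ be the conormal space. The second fundamental form of $Z$ along a conormal field $\zeta$ is $q_Z^\zeta(u,v)=(\partial_u\zeta)(v)$. It is symmetric and depends only on the value of $\zeta$ at the point. Suppose that $r$ is a function on $Z$, and $U$ a $V$-valued function of one variable, such that $U(r)$ is tangent to $Z$. Differentiating $\zeta(U(r))=0$ gives
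\begin{equation}\label{eq:root}
q_Z^\zeta(U(r),\cdot)=-\zeta(U'(r))\,dr.
\end{equation}
This computation underlies the criterion of Tschebotarow and Little \cite[Proposition 3]{L92}.

Let $X$ be as in Theorem~\ref{main}, with conormal field $\xi$ and second fundamental form $q$. We may assume that $q$ is nondegenerate, and we identify $X$ with an open subset of $\PP V^*$ by the Gauss map. Write the point of $X$ as
\[
x=\alpha(s)+a=\beta(t)+b,\qquad a\in A,\ b\in B.
\]
The vector fields $D=\alpha'(s)$ and $E=\beta'(t)$ on $X$ satisfy $Ds=Et=1$ and $Da=Eb=0$. Put $\lambda=Es$ and $\mu=Dt$. By \eqref{eq:root}, the functions $q(D,D)=-\xi(\alpha'')$ and $q(E,E)=-\xi(\beta'')$ do not vanish, $D$ is orthogonal to $TA$, and
\begin{equation}\label{eq:lm}
q(D,E)=-\lambda\,\xi(\alpha'')=-\mu\,\xi(\beta'').
\end{equation}

We also use the following observation. Let $r_1,\dots,r_k$ be functions on $X$ and let $\gamma_i$ be curves with $\gamma_i'(r_i)$ tangent to $X$. If $dr_i(\gamma_j'(r_j))=\delta_{ij}$, then these vector fields commute and annihilate $x-\sum\gamma_i(r_i)$. Hence
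\begin{equation}\label{eq:peel}
X=\gamma_1+\dots+\gamma_k+Z,\qquad \dim Z=n-k.
\end{equation}

If $D$ and $E$ are everywhere proportional, they have the same integral curves and (a) holds. If $q(D,E)=0$ identically, then \eqref{eq:lm} and \eqref{eq:peel} give (b). \emph{From now on we assume that $D$ and $E$ are linearly independent and that $\lambda$ and $\mu$ do not vanish.} Then $ds$ and $dt$ are independent by \eqref{eq:root}. We have to prove (c).

\subsection{Legendrian germs}

A germ of a holomorphic map $y$ from $\PP V^*$ to $V$ is \emph{Legendrian} if $\xi(dy)=0$. These germs form a vector space, which contains $x$, $a$ and $b$. We call $y$ \emph{defective} if its generic rank is less than $n$. Both properties are preserved by analytic continuation.

\begin{lemma}\label{lem:leg}
Let $y$ be Legendrian of constant rank $n-k$ near $\xi_0$. The fibre of $y$ through $\xi_0$ is open in a linear space $\Pi$ of dimension $k$. There is a Zariski open neighborhood of $\xi_0$ in $\Pi$ such that the germ $y$ can be continued along every loop in it, and returns to itself.
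\end{lemma}

\begin{proof}
Let $Z$ be the image of $y$. The projectivized conormal bundle $\PP NZ$ has dimension $n$, and $\xi\mapsto(y(\xi),\xi)$ is a local inverse of the projection $\PP NZ\to\PP V^*$. Take $\Pi=\PP N_{y(\xi_0)}Z$. The projection is a local isomorphism along a Zariski open subset of $\Pi$. A loop in this subset lifts to a loop in $\PP NZ$, and we continue the local inverse along it.
\end{proof}

A \emph{loop in $\Pi$} will always mean a loop in a sufficiently small Zariski open neighborhood of $\xi_0$ in $\Pi$.

A \emph{tangent form} on $C$ is a germ of an algebraic $V$-valued $1$-form of the shape $\theta=\rho(z)U(z)\,dz$. If $\theta$ is a tangent form at a root $r$, then $\int^r\theta$ is Legendrian.

Let $\ell\subset\PP V^*$ be a line through a general point $\xi_0$. A root is either constant along $\ell$, in which case it is a base point of this pencil, or it \emph{moves}. The pencil defines a map $C\to\ell$, which is nonconstant on each component, and the moving roots form its fibre over $\xi_0$. Thus the loops in $\ell$ fix the base points, and they act transitively on the moving roots of each component. Moreover, if a collection of tangent forms at the moving roots is invariant under these loops, then it consists of germs of one rational form on $C$.

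\section{The summands are abelian integrals}\label{sec:alg}

We say that $\beta$ is an \emph{abelian integral} if the arc $[\beta']$ lies on an algebraic curve in $\PP V$ and $d\beta$ is an algebraic form on that curve.

Along an integral curve of $E$, the covector $\xi$ stays in the plane $N_bB$, which is spanned by $\xi$ and $E\xi$. So $\xi$ is annihilated by a differential operator $\mathcal L=E^2+c_1E+c_0$ with holomorphic coefficients. A formal power series $f$ at a point of $X$ satisfies $\mathcal Lf=0$ if and only if $f=\xi(\dot B)$ for a formal $V$-valued series $\dot B$ on $B$. Indeed, we can choose $\dot B$ so that the initial values of $f$ and $Ef$ are matched.

\begin{lemma}\label{lem:rigid}
Let $x_1\in X$ and $t_1=t(x_1)$. Let $v(t)$ be a formal $V$-valued series at $t_1$ such that $\mathcal L(\xi(v))=0$ as a series at $x_1$.
\begin{enumerate}
\item[(i)] If $v'=\rho\beta'$ for a scalar series $\rho$, then $\rho=0$.
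\item[(ii)] If $v'(t_1)\notin\langle\beta'(t_1),\beta''(t_1)\rangle$, then $[\beta']$ lies on an algebraic curve.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $\xi(v')=0$, and so $\mathcal L(\xi(v))=\rho\,q(E,E)$.

For (ii), write $\xi(v)=\xi(\dot B)$. This says that the formal arc $(y,u)=(v(t),\beta'(t))$ satisfies
\[
(y-\dot B(b))\wedge u=0\quad\text{in }\ \textstyle\bigwedge^2(V/T_bB).
\]
The Taylor coefficients in $b$ of this equation are polynomials in $(y,u)$. They define an algebraic subscheme $\mathcal Y\subset V\times V$. We bound its tangent space at the point $(y_0,u_0)$ given by $t=t_1$.

Modulo $T_bB$ we have $y_0-\dot B=c(b)u_0$ for a series $c$. A tangent vector $(y_1,u_1)$ therefore satisfies $\xi(y_1)=c\,\xi(u_1)$ along $t=t_1$. The vector $(v',\beta'')$ at $t_1$ is tangent, so
\[
\xi(y_1)\,\xi(\beta'')=\xi(v')\,\xi(u_1).
\]
The level set $t=t_1$ is open in $\PP(u_0^\perp)$, so this is an identity between products of linear forms on $u_0^\perp$. The forms $\beta''$ and $v'$ are independent by hypothesis. By unique factorization, $(y_1,u_1)$ is a combination of $(v',\beta'')$, $(u_0,0)$ and $(0,u_0)$.

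Hence the arc lies on a component of $\mathcal Y$ of dimension at most three. This component is stable under the connected two-dimensional group $(y,u)\mapsto(y+eu,e'u)$, which acts freely where $u\ne0$ and preserves $[u]$. So its image under $(y,u)\mapsto[u]$ has dimension at most one.
\end{proof}

Let $\delta$ be a derivation of the field $\CC$. Given a point of $X$, we expand parametrizations of $\alpha,A,\beta,B$ in Taylor series at the corresponding points. Applying $\delta$ to the coefficients gives formal series $\delta\alpha,\delta A,\delta\beta,\delta B$. The parametrizations $\alpha+A$ and $\beta+B$ differ by a change of coordinates. By the chain rule, the derivative of that change contributes only a vector tangent to $X$. Thus
\begin{equation}\label{eq:delta}
\xi(\delta\alpha+\delta A)=\xi(\delta\beta+\delta B).
\end{equation}
For the same reason, $\xi(\delta\beta)$ does not depend on the parametrization of $\beta$.

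\begin{lemma}\label{lem:crit}
Let $K\subset\CC$ be a countable field. Suppose that for uncountably many values $t_1$ there is a point of $X$ with $t=t_1$ at which $\mathcal L(\xi(\delta\beta))=0$ for all $K$-derivations $\delta$ of $\CC$. Then $\beta$ is an abelian integral.
\end{lemma}

\begin{proof}
Suppose that $[\beta']$ lies on no algebraic curve. By Lemma~\ref{lem:rigid}(ii), every $K$-derivation sends $\beta'(t_1)$ into $\langle\beta'(t_1),\beta''(t_1)\rangle$. So the affine coordinates of $[\beta'(t_1)]$ generate a field of transcendence degree at most one over $K$, and this point lies on an algebraic curve defined over $\overline K$. There are countably many such curves. One of them contains $[\beta'(t_1)]$ for uncountably many $t_1$, and hence contains the arc. This is a contradiction.

So $[\beta']$ lies on an algebraic curve. We enlarge $K$ to a field of definition, take an affine coordinate of this curve as the parameter $t$, and write $\beta'=\rho U$ with $U$ algebraic over $K(t)$. If $\delta t_1=0$, then $\delta$ kills the Taylor coefficients of $U$ at $t_1$. Then $(\delta\beta)'=(\delta\rho)U$, and Lemma~\ref{lem:rigid}(i) gives $\delta\rho=0$. Therefore $\rho(t_1)$ is algebraic over $K(t_1)$ for uncountably many $t_1$. By the same counting argument, $\rho$ is an algebraic function.
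\end{proof}

\begin{proposition}\label{prop:abelian}
Both $\alpha$ and $\beta$ are abelian integrals.
\end{proposition}

\begin{proof}
General tangent lines of two spanning arcs in $\PP^n$, $n\geq3$, are disjoint, since projection from one of the lines is nonconstant on the other arc. So $\alpha',\alpha'',\beta',\beta''$ are independent at a general point. A level set of $(s,t)$ is open in $\PP\langle\alpha',\beta'\rangle^\perp$, so $\mu/\lambda=\xi(\alpha'')/\xi(\beta'')$ is not constant on it. By symmetry we may assume that $\mu$ is not constant on a level set $\{s=s_0,\ t=t_0\}$.

Write $t=t(s,a)$, so that $\mu=\partial t/\partial s$. Then there is $s_1$ near $s_0$ such that $t(s_1,a)$ takes uncountably many values on the set $\{a\mid t(s_0,a)=t_0\}$. Let $K$ be generated by the Taylor coefficients of $\alpha$ at $s_0$ and $s_1$ and those of $\beta$ at $t_0$.

Fix a point $a$ of this set and a $K$-derivation $\delta$. Consider $f=\xi(\delta A)$, where $A$ is expanded at $a$. This is a formal series in the coordinates of $A$ whose coefficients are holomorphic functions of $s$, on a disc containing $s_0$ and $s_1$. At $(s_0,a)$ we have $\delta\alpha=\delta\beta=0$. So there $f=\xi(\delta B)$ by \eqref{eq:delta}, and $\mathcal Lf=0$. By the identity theorem, applied to each coefficient, $\mathcal Lf=0$ also at $(s_1,a)$. At that point $\delta\alpha=0$, so $f=\xi(\delta\beta)+\xi(\delta B)$ and $\mathcal L(\xi(\delta\beta))=0$. By Lemma~\ref{lem:crit}, $\beta$ is an abelian integral.

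Now fix $b\in B$ and choose the parameter $t$ so that $\beta'(t)$ is an algebraic function. Let $K$ be a countable field of definition for $\beta'$ that contains the Taylor coefficients of $B$ at $b$. At the point $\beta(t_1)+b$, a $K$-derivation satisfies $\delta B=0$ and $(\delta\beta)'=(\delta t_1)\beta''$. Thus $\delta\beta=(\delta t_1)\beta'+v$ with $v$ constant, and \eqref{eq:delta} becomes $\xi(\delta\alpha)=\xi(v-\delta A)$. As $t_1$ varies, $s$ takes uncountably many values, because $\lambda\neq0$. So Lemma~\ref{lem:crit} applies with $\alpha$ and $\beta$ exchanged.
\end{proof}

From now on $\Gamma$ denotes the Zariski closure of the arcs $[\alpha']$ and $[\beta']$. It has one or two components, and $s$ and $t$ are two different roots.

\section{The roots split into two groups}\label{sec:split}

By Lemma~\ref{lem:leg}, the integral curves of $D$ and $E$ are open in the lines $\ell_a=\PP N_aA$ and $\ell_b=\PP N_bB$. We state the main step of the proof in a form that allows induction on the dimension.

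\begin{proposition}\label{prop:split}
Let $\Gamma\subset\PP V$, $n\geq2$, be a reduced curve with spanning components. Let $s\ne t$ be roots such that each component contains at least one of them. Let $a$ and $b$ be Legendrian germs that are constant, respectively, on the leaves $\ell_a$ and $\ell_b$ of two different foliations by lines. Suppose that $s$ and $t$ move along both foliations, and that
\[
b-a=\int^s\theta+\int^t\theta'
\]
for nonzero tangent forms $\theta,\theta'$. Then $\theta$ and $\theta'$ are germs of one rational form on $C$, and no root other than $s$ and $t$ moves along both foliations.
\end{proposition}

\begin{proof}
Suppose first that a root $r$ is constant along both foliations. A general level set of $r$ is open in a hyperplane of $\PP V^*$ and is a union of leaves of both foliations, so $n\geq3$. We restrict to this hyperplane and project $V$ from the corresponding point of $\Gamma$. By (H1) the projection is birational on $\Gamma$, and the roots of the image are the roots other than $r$. The hypotheses are preserved, and we conclude by induction. So we may assume that every root moves along at least one foliation.

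\smallskip
\emph{An affine action.} Let $\Lambda$ be the finite-dimensional space of tuples $\nu=(\nu_r)$, where $\nu_r$ is a linear combination of the branches of $\theta$ and $\theta'$ at the root $r$. Analytic continuation along loops in $\PP V^*$ acts linearly on $\Lambda$ through a finite group. It acts trivially on the subspace $\Lambda_0$ of tuples that come from a rational form on $C$. Since the group is finite, for every loop $\tau$ we have
\begin{equation}\label{eq:finite}
\tau\nu-\nu\in\Lambda_0\quad\Longrightarrow\quad\tau\nu=\nu.
\end{equation}
Put $I(\nu)=\sum_r\int^r\nu_r$. We consider this Legendrian germ, and all others in this proof, up to additive constants. By (H2), the kernel of $I$ lies in $\Lambda_0$. We have $b=a+I(\varepsilon)$, where $\varepsilon_s=\theta$, $\varepsilon_t=\theta'$, and the other entries of $\varepsilon$ are zero.

Let $G_a$ and $G_b$ be the groups of homotopy classes of loops in the leaves $\ell_a$ and $\ell_b$ through a general point, and let $G$ be their free product. By our reduction, $G$ is transitive on the roots of each component. Let $G$ act on $\Lambda$ by the affine maps
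\[
\tau*\nu=\tau\nu\quad(\tau\in G_a),\qquad\quad \tau*\nu=\varepsilon+\tau(\nu-\varepsilon)\quad(\tau\in G_b).
\]
By Lemma~\ref{lem:leg}, the germ $a+I(\nu)$ can be continued along every $\tau\in G$, and the result is $a+I(\tau*\nu)$. Let $T\subset\Lambda$ be the group of translations that occur in this action. Its complex span $T_\CC$ is stable under the linear action of $G$.

\smallskip
\emph{We claim that $T\subset\Lambda_0$.} For $\nu\in T$ and $j\in\ZZ$, the germ $a+jI(\nu)$ is a continuation of $a$, so it is defective. Taking the coefficient of $j^n$ in the maximal minors of its differential, we see that $I(\nu)$ is defective. By Zariski density this holds for all $\nu\in T_\CC$.

Let $M(\nu)$ be the set of roots that are nonconstant on a general fibre of $I(\nu)$. These are the moving roots of a general line $\ell$ in the linear span of the fibre, so $M(\nu)$ meets each component of $\Gamma$. By Lemma~\ref{lem:leg}, a loop $\tau$ in $\ell$ satisfies $I(\tau\nu)=I(\nu)$. So $\tau\nu=\nu$ by \eqref{eq:finite}. Therefore the $\nu_r$ with $r\in M(\nu)$ are germs of one rational form.

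A root $r$ lies outside $M(\nu)$ exactly when $dr$ is in the row space of $dI(\nu)$ over the field of meromorphic germs. This is a constructible condition on $\nu$. So $M(\nu)$ equals a fixed set $M$ for general $\nu\in T_\CC$. Since $M(\tau\nu)=\tau M(\nu)$, the set $M$ is stable under $G$. By transitivity it contains all the roots. Thus a general element of $T_\CC$ lies in $\Lambda_0$, which proves the claim.

\smallskip
\emph{A fixed point.} By the claim, the affine action on $\Lambda/\Lambda_0$ factors through a finite group. So it has a fixed point, represented by some $\nu\in\Lambda$. By \eqref{eq:finite}, the linear action of $G_a$ fixes $\nu$, and that of $G_b$ fixes $\nu-\varepsilon$. Hence there are rational forms $\theta_a,\theta_b$ on $C$ such that $\nu_r=\theta_a$ if $r$ moves along $\ell_a$, and $\nu_r-\varepsilon_r=\theta_b$ if $r$ moves along $\ell_b$. At every root that moves along both, we get $\varepsilon_r=\theta_a-\theta_b$. Taking $r=s$ and $r=t$, we see that $\theta_a-\theta_b$ extends $\theta$ and $\theta'$. In particular it is nonzero on every component. Since $\varepsilon_r=0$ for $r\neq s,t$, no other root moves along both.
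\end{proof}

We return to $X$, where $b-a=\alpha(s)-\beta(t)$. The proposition gives a rational $V$-valued form $\bw$ on $C$ with
\[
d\alpha=\bw\ \text{ near }s,\qquad d\beta=-\bw\ \text{ near }t.
\]

\begin{lemma}\label{lem:nofirst}
The function $\lambda\mu$ is not identically $1$. A holomorphic function on an open subset of $X$ that is annihilated by $D$ and $E$ is locally constant.
\end{lemma}

\begin{proof}
Suppose that $\lambda\mu=1$. Then $Db=\alpha'-\mu\beta'$ and $Ea=\beta'-\lambda\alpha'=-\lambda Db$. So the Legendrian germ $y_j=(1-j)a+jb$ is annihilated by $(1-j)\lambda D+jE$. For general $j\in\CC$ it has rank $n-1$, as it does for $j=0$. Its fibres are then lines, along which every root moves unless it is annihilated by both $D$ and $E$. We apply Proposition~\ref{prop:split} to $y_j$ and $y_{j'}$ for two general values. It shows that $D$ and $E$ annihilate every root other than $s$ and $t$. Then $E-\lambda D$ annihilates all roots, so it is zero by (H1). This contradicts the independence of $D$ and $E$.

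If the second statement fails, a general level set $Z$ of the function has codimension two in $V$ and is tangent to $D$ and $E$. We may assume that $\lambda\mu\neq1$ on $Z$. By \eqref{eq:root} and the symmetry of the second fundamental form,
\begin{equation}\label{eq:sym}
\lambda\,\eta(\alpha'')=\mu\,\eta(\beta'')\qquad\text{for all }\eta\in NZ.
\end{equation}
So the conormal vectors that vanish on $\alpha''$ form a line bundle, and a generator $\zeta$ of it also vanishes on $\beta''$. By \eqref{eq:root}, the derivatives $D\zeta$ and $E\zeta$ are again conormal. Substituting them into \eqref{eq:sym} gives
\[
\lambda\,\zeta(\alpha''')=\mu^2\zeta(\beta'''),\qquad \lambda^2\zeta(\alpha''')=\mu\,\zeta(\beta''').
\]
As $\lambda\mu\ne1$, we get $\zeta(\alpha''')=0$. Then $(D\zeta)(\alpha'')=0$, so $D\zeta$ is a multiple of $\zeta$. The line $\CC\zeta$ is therefore constant along an integral curve of $D$, and it annihilates $\alpha'(s)$ for all $s$. This is impossible, because $\alpha$ is spanning.
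\end{proof}

By Proposition~\ref{prop:split} and Lemma~\ref{lem:nofirst}, the set of roots is the disjoint union of
\[
P=\{s\}\cup\{r\mid Dr=0\}\qquad\text{and}\qquad Q=\{t\}\cup\{r\mid Er=0\}.
\]
The pencil $\ell_a$ has base points $P\setminus\{s\}$ and moving roots $Q\cup\{s\}$. The pencil $\ell_b$ has base points $Q\setminus\{t\}$ and moving roots $P\cup\{t\}$. The base points lie in $\PP T_aA$ and $\PP T_bB$ respectively, so (H1) gives
\begin{equation}\label{eq:PQ}
|P|\leq n,\qquad |Q|\leq n.
\end{equation}

\section{Construction of the curve and the sheaf}\label{sec:proof}

A translation of $X$ can be absorbed by twisting $F$. So we translate a general point of $X$ to the origin. Let $\xi_0$ be a conormal vector there, and let $P_0$ be the value there of the divisor $P$. For each root $r$ we put $\gamma(r)=\int_{r(\xi_0)}^{r}\bw$. Since the components of $\Gamma$ are spanning, $\xi\mapsto\omega_\xi=\xi(\bw)$ identifies $V^*$ with a space of rational forms on $C$.

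\subsection{Two components}

If $\Gamma$ has two components, each has degree at least $n$. By \eqref{eq:PQ} both are rational normal curves, and $|P|=|Q|=n$. The roots in $P\setminus\{s\}$ are then coordinates on $A$, and the corresponding vectors $U(r)$ form a basis of $TA$. For two of these roots, \eqref{eq:root} gives
\[
\zeta(U'(r))\,dr(U(r'))=\zeta(U'(r'))\,dr'(U(r))\qquad\text{for all }\zeta\in NA.
\]
The vectors $U'(r)$ and $U'(r')$ are independent modulo $TA$. To see this, project to $\PP^3$ from the other $n-3$ roots in $P\setminus\{s\}$, and recall that general tangent lines of spanning curves are disjoint. Hence $dr(U(r'))=0$, and $\partial a/\partial r=c_rU(r)$ for a function $c_r$. Equality of mixed partial derivatives shows that $c_r$ depends only on $r$. So $A$ is a sum of $n-1$ curves, and the same holds for $B$.

We are now in the situation of Lie and Wirtinger. We apply (H2) to the difference of the two parametrizations of $X$. It shows that $x=\sum_{r\in P}\gamma(r)$ and that $V^*\subset H^0(\omega_\Gamma)$. If the two components meet in a scheme of length $l$, then $h^0(\omega_\Gamma)=\max(l-1,0)$. By (H3) we get $l=n+2$ and $V^*=H^0(\omega_\Gamma)$.

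Take $Y=\Gamma$ and $F=\OO_Y(P_0)$. Then $\chi(F)=0$, and $F\otimes\exp x=\OO_Y(P)$ has a section. Every $F\otimes\exp v$, and its Serre dual, has degree at most $n$ on each component. As $l=n+2$, no nonzero section vanishes on a component. So $\Theta(Y,F)$ is a hypersurface, and (c) holds.

\subsection{One component}

Now let $\Gamma$ be irreducible, of degree $d=|P|+|Q|\geq3$. Consider the Legendrian germs
\[
a_0=x-\sum_{r\in P}\gamma(r),\qquad b_0=x+\sum_{r\in Q}\gamma(r).
\]
They satisfy $Da_0=Eb_0=0$.

\begin{lemma}\label{lem:all}
We have $dr(\gamma'(r'))=\delta_{rr'}$ for $r,r'\in P$, and $dr(\gamma'(r'))=-\delta_{rr'}$ for $r,r'\in Q$. Consequently the images $A_0$ and $B_0$ of $a_0$ and $b_0$ have dimensions $n-|P|$ and $n-|Q|$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $|P|\geq2$. Let $W$ be the group of permutations of the roots induced by loops along which $a_0$ can be continued and returns to itself up to a constant. The difference $b_0-a_0=\sum_r\gamma(r)$ returns to itself up to a constant along every loop. So by Lemma~\ref{lem:leg}, $W$ contains the monodromy groups $W_a$ and $W_b$ of the pencils $\ell_a$ and $\ell_b$. In particular $W$ is transitive. We show that it is the full symmetric group.

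Let $\Pi\supset\ell_a$ be the linear span of a general fibre of $a_0$. The root $s$ is nonconstant on $\Pi$, so by transitivity all roots are. Since $\ell_a$ has a base point, $\dim\Pi\geq2$. Let $\pi$ be the map from $C$ to projective space given by the linear system $\Pi$. If $\pi$ is birational onto its image, then the loops in $\Pi$ induce all permutations by (H1), and they lie in $W$ by Lemma~\ref{lem:leg}.

Suppose that $\deg\pi\geq2$. Two roots have the same image under $\pi$ exactly when their differentials are proportional on $\ker da_0$. So the fibres of $\pi$ divide the roots into blocks of size $\deg\pi$, which are permuted by $W$. The block of $s$ consists of roots that move along $\ell_a$, so it lies in $Q\cup\{s\}$. If it contained a point of $Q\setminus\{t\}$, it would be stable under $W_b$ and would contain $P$. This is impossible since $|P|\geq2$. So the block is $\{s,t\}$. Thus $\pi$ has degree two, and its covering involution $\iota$ satisfies $t=\iota(s)$ along $\ell_a$.

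The set $P\cup\{t\}$ is the union of the $W_b$-translates of this block, so it has at least four elements. Exchanging the two points of each block commutes with $W_b$. It therefore defines a covering involution $\tilde\iota$ of $C\to\ell_b$. This involution satisfies $t=\tilde\iota(s)$ along $\ell_b$, and it agrees with $\iota$ at four points. Since $(s,t)$ is a general pair of points, either $C$ is rational, or $C$ has genus one and both involutions have the form $z\mapsto c-z$. In both cases $\iota=\tilde\iota$. Then $dt/ds$ is the same along $D$ and along $E$, that is, $\lambda\mu=1$. This contradicts Lemma~\ref{lem:nofirst}.

So $W$ is the symmetric group. Take an element of $W$ that preserves $P$. Continuation along a corresponding loop preserves $x=a_0+\sum_P\gamma(r)$ up to a constant. The asserted formulas hold for $r'=s$ and for $r'=t$ by the definition of $P$ and $Q$, and these continuations give all the others. The last statement follows from \eqref{eq:peel}.
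\end{proof}

\begin{lemma}\label{lem:zeros}
The form $\bw$ has no zeros on $C$.
\end{lemma}

\begin{proof}
By symmetry we may now assume that $|Q|\geq2$. Suppose that $\bw=z^eU(z)\,dz$ near a point $p$, with $z(p)=0$, $U(0)\neq0$ and $e\geq1$. For general $a\in A$ choose a basis $\zeta_0,\eta$ of $N_aA$ with $\zeta_0(U(0))=0$. Then $\eta(U(0))\ne0$, because $\ell_a$ contains a general hyperplane. Put
\[
\phi=\omega_{\zeta_0}/\omega_\eta,\qquad \hat z=\bw/\omega_\eta,\qquad\zeta=\zeta_0-\phi(s)\eta .
\]
Here $z\mapsto\hat z$ is a rational map from $C$ to $V$. If $z$ and $z'$ lie in the same fibre of $\phi$, then $\hat z-\hat z'\in T_aA$.

We take $\xi=\zeta$ along the integral curve of $D$. By Lemma~\ref{lem:all} and \eqref{eq:root}, $q(\hat r,\hat r')=0$ for different $r,r'\in Q$. Also $\hat s$ is orthogonal to $T_aA$, and $q(\hat s,\hat s)=-(d\phi/\omega_\eta)(s)$. Therefore
\begin{equation}\label{eq:three}
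\frac{d\phi}{\omega_\eta}(s)=q_A^\zeta(\hat r-\hat s,\ \hat r'-\hat s).
\end{equation}
By continuation this holds for any three different points $s,r,r'$ of a general fibre of $\phi$.

We check that $\hat z$ is regular on $\phi^{-1}(0)$. By Lemma~\ref{lem:all}, the base points of $\ell_a$ vary freely while $a_0$ stays fixed. The hyperplanes in $\PP N_{a_0}A_0$ through $p$ form a linear system of dimension $|P|-1$, and $\zeta_0$ is its member through these $|P|-1$ general points. By Bertini's theorem $\zeta_0$ has simple zeros there. So $\phi^{-1}(0)$ contains no base point, and $\eta(U)$ does not vanish on it.

Let $c\geq1$ be the order of $\phi$ at $p$, and let $s$ tend to $p$. The left side of \eqref{eq:three} has order $c-1-e$, while the right side is bounded. So $c\geq2$, and we can choose $r$ to tend to $p$ as well. As $a$ varies, the conormal field $\zeta_0$ annihilates the constant vectors $U(0),\dots,U^{(c-1)}(0)$. So every vector of $T_aA$ in their span lies in the kernel of $q_A^{\zeta_0}$. This applies to the Taylor coefficients of $\hat z$ at $p$ of orders $1,\dots,c-1$. Since $\zeta=\zeta_0+O(s^c)$, the right side of \eqref{eq:three} is $O(s^c)$. This contradicts the order of the left side.
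\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Let $g_0$ be the genus of $C$ and let $\mathfrak m$ be the polar divisor of $\bw$. The algebra $R=H^0(\OO_{\mathfrak m})$ has dimension $\deg\mathfrak m$; we allow $\mathfrak m=0$. By Lemma~\ref{lem:zeros},
\begin{equation}\label{eq:degree}
|P|+|Q|=2g_0-2+\dim R.
\end{equation}
Define $\res\colon R\to V$ by $\res(f)=\sum_{p\in\mathfrak m}\operatorname{Res}_p(f\bw)$, and let $V_0$ be its image. Note that $\res(1)=0$. The pairing $\langle f,f'\rangle=\xi_0(\res(ff'))$ on $R$ is nondegenerate. For $\xi\in V^*$ let $\bar\xi\in R$ be the class of $\omega_\xi/\omega_{\xi_0}$. Then $\xi(\res f)=\langle f,\bar\xi\rangle$. So the kernel of $\xi\mapsto\bar\xi$ is $V_0^\perp=V^*\cap H^0(\omega_C)$. We denote its dimension by $h$, so that $h\leq g_0$.

Let $u$ be a rational function obtained from $1$ by a small deformation through functions that are invertible on $\mathfrak m$. The residue theorem, applied to $(\dot u/u)\bw$, gives Abel's formula
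\begin{equation}\label{eq:abel}
\int^{\operatorname{div}u}\bw=\res(\log u).
\end{equation}
In particular $b_0-a_0=\res(\log\bar\xi)$. So $a_0$ and $b_0$ have the same image in $V/V_0$. This image is annihilated by $D$ and $E$, so it is zero by Lemma~\ref{lem:nofirst}. Thus $A_0$ and $B_0$ lie in $V_0$.

\smallskip
\emph{A dual pair.} Consider the smooth germs at $1\in R$ given by
\[
\widehat A=\{\sigma\mid-\res(\log\sigma)\in A_0\},\qquad\widehat B=\{\sigma\mid\res(\log\sigma)\in B_0\}.
\]
By Lemma~\ref{lem:all} their codimensions are $|P|+1-h$ and $|Q|+1-h$. Let $\sigma\in\widehat A$ lie over $a_0\in A_0$. The orthogonal of $T_\sigma\widehat A$ is the linear space
\[
M_\sigma=\{\bar\xi/\sigma\mid\xi\in N_{a_0}A_0\}.
\]
On the fibre of $X$ over $a_0$, the conormal vectors $\xi$ of $X$ fill an open subset of $N_{a_0}A_0$. They satisfy $\res(\log(\bar\xi/\sigma))=b_0$. So $\widehat B$ contains an open subset of $M_\sigma$. Together with \eqref{eq:degree}, this gives
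\[
|P|+1-h=\dim M_\sigma\leq\dim\widehat B=|P|+1+h-2g_0.
\]
It follows that $h=g_0$ and that $\widehat B$ is open in $M_\sigma$. So $M_\sigma$ is independent of $\sigma$, and so is $T_\sigma\widehat A$. Since $\widehat A$ is invariant under scalars, it is open in a linear subspace $L\subset R$, of codimension $|P|+1-g_0$.

\smallskip
\emph{The curve.} Let $S=\{f\in R\mid fL\subset L\}$, which is a subalgebra of $R$. We claim that $S=\ker(\res)$. If $\res f=0$, then $\widehat A$ is invariant under $e^{\epsilon f}$, so $f\in S$. Conversely, if $f\in S$, then $\res f$ is tangent to $A_0$ everywhere. It is then annihilated by all conormal vectors of $X$, so it is zero.

Let $Y$ be the integral curve with normalization $C$ whose regular functions are those with class in $S$ along $\mathfrak m$. Its Rosenlicht differentials are the sections $\omega$ of $\omega_C(\mathfrak m)$ with $\sum_{p\in\mathfrak m}\operatorname{Res}_p(f\omega)=0$ for all $f\in S$. The space $V^*$ contains $H^0(\omega_C)$, because $h=g_0$. Its polar parts are exactly those orthogonal to $\ker(\res)=S$. Hence $V^*=H^0(\omega_Y)$. So $Y$ has arithmetic genus $g$, we have $V=H^1(Y,\OO_Y)$, and $\int\bw$ is the Abel map of $Y$.

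\smallskip
\emph{The sheaf.} Let $F$ be the sheaf on $Y$ of local sections of $\OO_C(P_0)$ with class in $L$ along $\mathfrak m$. It is a torsion-free $\OO_Y$-module of rank one, and
\[
\chi(F)=|P|+1-g_0-\dim R/L=0.
\]
Write $x\in X$ as $\sum_P\gamma(r)-\res(\log\sigma)$ with $\sigma\in L$ near $1$. Choose a rational function $u$ near $1$ with class $\sigma$. By \eqref{eq:abel} we have $\exp x=\OO_Y(P-P_0-\operatorname{div}u)$. So $u$ is a nonzero section of $F\otimes\exp x$. Thus $X\subset\Theta(Y,F)$, and this set is a hypersurface because $Y$ is irreducible.
\end{proof}

\section{Algebraic theta divisors and further discussion}\label{sec:further}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
At a general point, the tangent vectors of the $g$ summands are pairwise non-proportional and non-isotropic for $q$. As $\dim X=g-1$, two of them are not orthogonal. We have shown that such a pair satisfies (c).
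\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
The Gauss map of $X$ is algebraic, so $x$ is an algebraic function of $\xi$. Along $\ell_a$, the hyperplane $\xi$ is a rational function of the point $s\in C$. So $\alpha(s)=x-a$ is an algebraic function of $s$, and the same holds for $\beta(t)$. An integral of a rational form that has finitely many branches has no periods. Hence all Rosenlicht differentials of $Y$ have zero periods, and the generalized Jacobian is the vector group $H^1(Y,\OO_Y)$. In particular $\Theta(Y,F)$ is algebraic. Since the Jacobian has no abelian and no toric part, the components of $Y$ are rational and $H_1(Y,\ZZ)=0$; see \cite[\S9.2]{BLR} and \cite{ACL}. For the curves in (c), this leaves the two stated possibilities.
\end{proof}

When $Y$ is irreducible, Krichever's construction attaches to $(Y,F)$ a tau function of the KP hierarchy. Its zero set is the preimage of $\Theta(Y,F)$ under a surjective linear map \cite[\S6]{SW}. So in this case two curve summands force $X$ to be part of the zero set of a KP tau function. We finish with two families of examples.

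\begin{example}
Let $Y$ be an integral non-hyperelliptic Gorenstein curve, with canonical model $\Gamma$ and Abel map $\gamma$. Divide the $2n$ roots into two sets $P$ and $Q$ of size $n$. By Abel's theorem $x=\sum_P\gamma(r)=-\sum_Q\gamma(r)$, and this germ is an immersion by (H1). For $s\in P$ and $t\in Q$, (H1) also shows that $t$ is not a base point of $\ell_a$. So these two summands satisfy neither (a) nor (b). When $Y$ is rational with unibranch singularities, we obtain the algebraic theta divisors studied in \cite{ACL}. $\triangle$
\end{example}

\begin{example}
Let $c_0,\dots,c_g\in\CC$ be distinct. Put $V=\CC^{g+1}/\CC(1,\dots,1)$ and $\gamma(z)=(\log(z-c_i))_i$, so that a general $\xi$ has $g-1$ roots. Divide them into nonempty sets $P$ and $Q$, and let $L\subset\CC^{g+1}$ be a general subspace of dimension $|Q|+1$. Locally we can write $\xi_i=\sigma_i\sigma_i^*$ with $\sigma\in L$ and $\sigma^*\in L^\perp$. Partial fractions give
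\[
x:=\sum_{r\in P}\gamma(r)-\log\sigma=-\sum_{r\in Q}\gamma(r)+\log\sigma^*+\text{const}.
\]
The fibre of $\sigma$ is a general linear space of dimension $|P|$ through $\xi$. So the roots in $P$ are coordinates on it, and each root in $Q$ depends on all of them. The same holds for $\sigma^*$ with $P$ and $Q$ exchanged. Hence any $s\in P$ and $t\in Q$ give summands that satisfy neither (a) nor (b). By the Cauchy--Binet formula, $X$ satisfies the equation
\[
\sum_{|J|=|P|+1}\Delta_J(L^\perp)\prod_{\substack{i,j\in J\\ i<j}}(c_j-c_i)\ \exp\Big(-\sum_{j\in J}x_j\Big)=0,
\]
where the $\Delta_J$ are Pl\"ucker coordinates. Its left side is a KP soliton tau function. Here $Y$ is $\PP^1$ with the points $c_i$ glued transversally to a single point. This curve is not Gorenstein, and the sheaf $F$ defined by $L$ is not invertible. $\triangle$
\end{example}

Our proof uses throughout that each of the two curves is spanning. For most reducible curves only the union of the components spans, and we have not treated that case.

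\begin{question}
Does Theorem~\ref{main} remain true, with $Y$ any reduced curve with at most two components, if we only assume that the tangent vectors of $\alpha$ and $\beta$ together span $V$?
\end{question}

\end{document}
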